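\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\En}{\operatorname{En}}
\newcommand{\Xt}{\widetilde{X}}
\begin{document}
\title{The Elekes--Szab\'o Theorem for polynomials of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $F$ be an irreducible complex polynomial of degree $d$ which depends on $k\geq 3$ variables, and let $A_1,\ldots,A_k$ be sets of $n\geq d$ complex numbers. We prove that
\begin{equation*}
|Z(F)\cap(A_1\times\cdots\times A_k)|=O\left(dn^{k-1}(d/n)^{1/6}\right),
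\end{equation*}
with an absolute constant, unless $Z(F)$ is locally given by an equation $\varphi_1(x_1)+\cdots+\varphi_k(x_k)=0$. This extends the Elekes--Szab\'o Theorem from fixed $d$ to the range $d=o(n)$, which is best possible. We also determine, up to polynomial losses, which of the exceptional polynomials come close to the Schwartz--Zippel bound $dn^{k-1}$. Finally, a rational function of degree $d$ which is neither additive nor multiplicative takes $\Omega((n/d)^{4/3})$ values on an $n\times n$ grid, and $\Omega((n/d)^{3/2})$ values in the real case.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, the constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise. A \emph{grid of side $n$} is a product $\Ac=A_1\times\cdots\times A_k$ of subsets of $\C$ with at most $n$ elements each. The zero set of $F\in\C[x_1,\ldots,x_k]$ is $Z(F)$, and its partial derivatives are $F_1,\ldots,F_k$. The degree of a locally closed subset of $\C^k$ is the sum of the degrees of the components of its closure. The degree of a rational function in lowest terms is the larger of the degrees of its numerator and denominator. We call $F$ \emph{admissible} if $k\geq 3$, $F$ is irreducible and $F$ depends on each variable. In that case
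\begin{equation*}
X_F:=\{\pb\in Z(F):\;F_1(\pb)\cdots F_k(\pb)\neq 0\}
\end{equation*}
is smooth, connected and dense in $Z(F)$. An admissible $F$ is \emph{special} if, near some point of $X_F$, its zero set is given by
\begin{equation}\label{E1}
\varphi_1(x_1)+\cdots+\varphi_k(x_k)=0,
\end{equation}
where the $\varphi_i$ are holomorphic with nonvanishing derivatives. By Lemma \ref{test}, each $\varphi_i'$ is then an algebraic function, and its degree $e_i$ over $\C(x_i)$ depends only on $F$. We put $e(F):=\max_i e_i$.

The Schwartz--Zippel Lemma says that a nonzero polynomial of degree $d$ has at most $dn^{k-1}$ zeros in a grid of side $n$. If $u_1,u_2,u_3$ are polynomials of degree $d$ and $A_i$ is the preimage under $u_i$ of a suitable arithmetic progression, then $u_1(x_1)+u_2(x_2)+u_3(x_3)$ has $\Omega(dn^2)$ zeros, so the bound has the right order for all $d\leq n$. The inverse problem asks which polynomials come close to it. One may treat the irreducible factors separately, and, as is customary, we set aside those which involve at most two variables. For fixed $d$ and $k=3$, G. Elekes and E. Szab\'o \cite{ES}, building on work of Elekes and L. R\'onyai \cite{ER}, proved that only special polynomials come close. O. E. Raz, M. Sharir and F. de Zeeuw obtained the following exponents.

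\begin{thm}\label{old1}
Let $F$ be admissible of degree $d$ and not special, and let $\Ac$ be a grid of side $n$. Then $|Z(F)\cap\Ac|=O_d(n^{11/6})$ if $k=3$, and $|Z(F)\cap\Ac|=O_d(n^{8/3})$ if $k=4$.
\end{thm}
\begin{proof}
See \cite[Thm. 1.1]{RSZ1} and \cite[Thm. 1.1]{RSZ2}.
\end{proof}

For real grids, J. Solymosi and J. Zahl lowered the first exponent.

\begin{thm}\label{old2}
In Theorem \ref{old1}, if $k=3$ and $\Ac\subseteq\R^3$, then $|Z(F)\cap\Ac|=O_d(n^{12/7})$.
\end{thm}
\begin{proof}
See \cite[Thm. 1.4]{SZ}.
\end{proof}

Any number of variables is allowed in \cite{BB} and \cite{CPS}, and applications are surveyed in \cite{Zee}. In all these results $d$ is fixed and the dependence on it is left unspecified. The underlying incidence bounds have recently been made explicit: L. Quang-Ham \cite{QH} has the constant $O(r^2t^{13})$ for planar $K_{r,r}$-free algebraic graphs of complexity $t$. However, a bound $O(d^Cn^{11/6})$ improves on the Schwartz--Zippel Lemma only for $d$ below $n^{1/(6C-6)}$. As far as we know, the inverse problem has remained open in its natural range $d=o(n)$. We solve it in that whole range. Our principal tool is an incidence theorem for threefolds of arbitrary degree.

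\begin{thm}\label{key}
Let $P_1,P_2\in\C[x_1,x_2,y_1,y_2,z]$ have degree at most $d$. For each variable $u$, put $J_u:=\partial_uP_1\,\partial_zP_2-\partial_zP_1\,\partial_uP_2$. Let $W$ be an irreducible component of the smooth threefold
\begin{equation}\label{E2}
\{P_1=P_2=0,\ J_{x_2}J_{y_2}\neq 0\}.
\end{equation}
Suppose that $W$ contains an irreducible curve on which $y_1$ and $y_2$ are constant but $s:=-J_{y_1}/J_{y_2}$ is not. Then every grid $\Ac\subseteq\C^5$ of side $n\geq d$ satisfies
\begin{equation*}
|W\cap\Ac|=O\left(\deg W\cdot d^{1/3}n^{8/3}\right).
\end{equation*}
\end{thm}

Our first main result is the Elekes--Szab\'o Theorem with absolute constants.

\begin{thm}\label{main1}
Let $F$ be admissible of degree $d$ and not special, and let $\Ac\subseteq\C^k$ be a grid of side $n\geq d$. Then
\begin{equation*}
|Z(F)\cap\Ac|=O\left(dn^{k-1}(d/n)^{\alpha}\right),
\end{equation*}
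where
\begin{enumerate}
\item[i)] $\alpha=1/6$ if $k=3$;
\item[ii)] $\alpha=2/7$ if $k=3$ and $\Ac\subseteq\R^3$;
\item[iii)] $\alpha=1/3$ if $k\geq 4$.
\end{enumerate}
\end{thm}

When $d$ grows, being special is no longer enough to approach the Schwartz--Zippel bound. The second main result shows that $e(F)$ governs what happens.

\begin{thm}\label{main2}
There is an absolute $c>0$ such that every special $F$ of degree $d$ has the following properties.
\begin{enumerate}
\item[i)] Every grid $\Ac$ of side $n\geq d$ satisfies
\begin{equation*}
|Z(F)\cap\Ac|=O\left(dn^{k-1}\left((d/n)^{1/6}+e(F)^{-c}\right)\right).
\end{equation*}
\item[ii)] For every sufficiently large $n$, some grid $\Ac$ of side $n$ satisfies
\begin{equation*}
|Z(F)\cap\Ac|\geq (2ke(F))^{1-k}\,n^{k-1}\min_i\deg_{x_i}F.
\end{equation*}
\end{enumerate}
\end{thm}

Together these give an inverse theorem for the Schwartz--Zippel Lemma. Let $0<\delta\leq 1/2$, and suppose that an admissible $F$ has at least $\delta dn^{k-1}$ zeros in a grid of side $n\geq C\delta^{-6}d$, with $C$ a large absolute constant. Then $F$ is special and $e(F)\leq\delta^{-O(1)}$. Also $\deg_{x_i}F\geq\delta d/2$ for all $i$, because $F_i$ vanishes at no more than $d^2n^{k-2}$ of the zeros (Lemma \ref{grid}). Conversely, a polynomial with these properties has $(\delta/k)^{O(k)}dn^{k-1}$ zeros in suitable grids of every large side $n$.

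The third main result is the corresponding form of the Elekes--R\'onyai Theorem. With constants depending on $d$, the exponent $4/3$ was obtained for polynomials in \cite{RSS} and for rational functions in \cite{Hui}, and the real exponent $3/2$ comes from \cite{SZ}.

\begin{thm}\label{main3}
Let $f\in\C(x,y)$ have degree $d$. Suppose that $f$ is neither $g(l_1(x)+l_2(y))$ nor $g(l_1(x)l_2(y))$ for any $g,l_1,l_2\in\C(t)$. If $|A_1|=|A_2|=n$ and $f$ is defined on $A_1\times A_2$, then
\begin{equation*}
|f(A_1,A_2)|=\Omega\left((n/d)^{4/3}\right).
\end{equation*}
If moreover $f$, $A_1$ and $A_2$ are real, then $|f(A_1,A_2)|=\Omega\left((n/d)^{3/2}\right)$.
\end{thm}

For fixed $d$, Theorem \ref{main1} recovers Theorems \ref{old1} and \ref{old2}, and we do not claim that the values of $\alpha$ are optimal. The range of degrees, however, is optimal.

\begin{prop}\label{sharp}
For every odd $d\geq3$ and every $n\geq d$, there are an admissible $F\in\R[x,y,z]$ of degree $d$ which is not special and a real grid $\Ac$ of side $n$ such that $|Z(F)\cap\Ac|=\Omega\left(dn^2(d/n)^{1/2}\right)$.
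\end{prop}

Thus only a constant factor can be saved when $n/d$ is bounded. In particular, the powers of $d$ in the bounds $d^{7/6}n^{11/6}$ and $d^{9/7}n^{12/7}$ of Theorem \ref{main1} cannot be lowered.

Let us outline the arguments and their origins. The proof of Theorem \ref{key} uses the method introduced for points and lines by M. Lewko \cite{Lew} and by C. Miao and R. Xie \cite{MX}; see also \cite{QH} and \cite{Yu}. In this method one interpolates in a threefold with two different degrees and then differentiates along the curves. We finish with a Wronskian, a device which also appears in \cite{PSTX}. The new point is to work on $W$ itself, without eliminating variables, and to weight every curve by its degree. Each differentiation then raises degrees by only $O(d)$.

To deduce Theorem \ref{main1} i), we count pairs of zeros with the same last coordinate, as in \cite{RSZ1}. The hypothesis of Theorem \ref{key} becomes the nonvanishing of the Blaschke curvature. This is the derivative test of \cite{ER} and \cite{ES}, which was used for discretized sets in \cite{RZ}. In the real case we cut the surface into $O(d^3)$ cells on which the curvature has constant sign. We show that the relevant curves in one cell meet pairwise at most once, so the proximity argument of \cite{SZ} applies with an absolute constant. For Theorem \ref{main2} i), we split $e_i$ into two factors. One is controlled by Theorem \ref{key}, and the other by an additive lemma on measures invariant under a root of unity.

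Section 2 collects the auxiliary results. Special polynomials are studied in Section 3, and real surfaces in Section 4. Section 5 contains the proof of Theorem \ref{key}. The remaining statements above are proved in Section 6.

\section{Preliminaries}
Here we record the known theorems on which we rely, together with three lemmas.

\subsection*{Algebraic preliminaries}
We use B\'ezout's Theorem in two forms.

\begin{thm}\label{bez}
Let $V,V'\subseteq\C^k$ be irreducible varieties.
\begin{enumerate}
\item[i)] $\deg(V\cap V')\leq\deg V\deg V'$.
\item[ii)] If a polynomial $Q$ is not identically zero on $V$ and has divisor $\sum m_SS$ there, then $\sum m_S\deg S\leq\deg V\deg Q$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Sec. 8.4]{Ful}.
\end{proof}

\begin{lem}\label{grid}
Let $V\subseteq\C^k$ be irreducible of dimension $m$. A grid of side $n$ contains at most $n^m\deg V$ points of $V$. If $Q$ is not identically zero on $V$, it vanishes at no more than $n^{m-1}\deg V\deg Q$ of them.
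\end{lem}
\begin{proof}
The case $m=0$ is trivial. By Theorem \ref{bez}, the first claim for $m-1$ gives the second for $m$. The first claim for $m$ follows by taking $Q=\prod_{a\in A_i}(x_i-a)$, where $x_i$ is nonconstant on $V$.
\end{proof}

\begin{lem}\label{hilb}
Let $R_1,R_2$ be polynomials of degree at most $d$ on $\C^3$. Let $Y$ be a locally closed curve, possibly reducible, on which $R_1=R_2=0$ and $dR_1\wedge dR_2\neq0$. For every integer $t\geq4d$, there are at least $\frac t2\deg Y$ polynomials of degree at most $t$ which are linearly independent on $Y$.
\end{lem}
\begin{proof}
Choose $t-2d$ parallel planes, each meeting $Y$ transversally in $\deg Y$ points. Let $\pb$ be one of these points, and let $w_1,w_2$ be affine coordinates on its plane, centred at $\pb$. On that plane, write $R_i=g_{i1}w_1+g_{i2}w_2$ with $\deg g_{ij}<d$. Then $\det(g_{ij})$ is nonzero at $\pb$ by transversality, and it vanishes at every other common zero of $R_1,R_2$ in the plane. Extend it to $\C^3$ and multiply it by the equations of the other planes. The result has degree at most $t$, and $\pb$ is the only one of the $(t-2d)\deg Y$ points at which it is nonzero.
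\end{proof}

Next come a special case of the Milnor--Thom bound and Weierstrass' description of the functions with an algebraic addition theorem.

\begin{thm}\label{mil}
If a system of real polynomial equations of degree at most $D$ has finitely many solutions in $\R^k$, then it has at most $(2D)^k$.
\end{thm}
\begin{proof}
See \cite{Mil}.
\end{proof}

\begin{thm}\label{wei}
Let $\chi$ be a nonconstant holomorphic germ at $0$ such that $\chi(u)$, $\chi(v)$ and $\chi(u+v)$ are algebraically dependent over $\C$. Then $\chi$ is algebraic over $\C(E)$, where $E(u)$ is $u$, or $\exp(au)$ with $a\neq0$, or a Weierstrass function $\wp(u)$.
\end{thm}
\begin{proof}
See \cite{Phr}.
\end{proof}

The following result of M. Huicochea will identify the exceptional forms in Theorem \ref{main3}.

\begin{thm}\label{hui}
Under the hypotheses of Theorem \ref{main3}, $|f(A_1,A_2)|=\Omega_d(n^{4/3})$.
\end{thm}
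\begin{proof}
See \cite[Thm. 1.5]{Hui}.
\end{proof}

\subsection*{Additive preliminaries}
For a finite $S\subseteq\C$, let $\En(S)$ be the number of solutions of $a+b=a'+b'$ in $S$.

\begin{thm}\label{bsg}
Let $L\geq2$, and let $S\subseteq\C$ be finite with $\En(S)\geq|S|^3/L$. Then some $\Q$-subspace of $\C$ of dimension at most $L^{O(1)}$ contains at least $L^{-O(1)}|S|$ elements of $S$.
\end{thm}
\begin{proof}
The Balog--Szemer\'edi--Gowers Theorem \cite[Sec. 2.5]{TV} gives $H\subseteq S$ with $|H|\geq L^{-O(1)}|S|$ and $|H+H|\leq L^{O(1)}|H|$. If $H$ has affine dimension $D$ over $\Q$, then Freiman's Lemma \cite[Lem. 5.13]{TV} gives
\begin{equation*}
|H+H|\geq(D+1)|H|-D(D+1)/2\geq(D+1)|H|/2.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{add}
Let $K\geq1$, and let $\mu_1,\mu_2,\mu_3$ be finitely supported measures on $\C$ of mass at most $1$. Let $\nu$ be a finitely supported probability measure on $\{\gb\in\C^3:\;g_1+g_2+g_3=0\}$ such that
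\begin{equation}\label{E3}
\nu(\gb)\leq K\mu_i(g_i)\mu_j(g_j)\qquad\text{for all $\gb$ and all }i\neq j.
\end{equation}
If $\mu_3(0)=0$ and $\mu_3$ is invariant under multiplication by a primitive $N$-th root of unity $\zeta$, then $N\leq(2K)^{O(1)}$.
\end{lem}
\begin{proof}
Put $L:=6K$. Any two entries of $\gb$ determine the third. Hence the triples with $\nu(\gb)<\mu_i(g_i)\mu_j(g_j)/6$ for some $i\neq j$ have total mass at most $1/2$. For the other triples in the support of $\nu$, (\ref{E3}) shows that the three numbers $\mu_i(g_i)$ are within a factor $L$ of each other. For integers $h\geq0$, set
\begin{gather*}
S_{i,h}:=\{g:\;L^{-h-2}<\mu_i(g)\leq L^{-h}\},\\
\sigma_h:=\textstyle\sum_i\mu_i(S_{i,h}),\qquad \nu_h:=\nu(S_{1,h}\times S_{2,h}\times S_{3,h}).
\end{gather*}
Then $\sum\nu_h\geq1/2$ and $\sum\sigma_h\leq6$, so $\nu_h\geq\sigma_h/12>0$ for some $h$. Fix this $h$ and write $S_i:=S_{i,h}$. By (\ref{E3}), $\nu_h\leq K\sigma_h^2$, and therefore $\nu_h\geq1/(144K)$.

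By (\ref{E3}) again, the equation $g_1+g_2+g_3=0$ has at least $L^{2h}/(144K^2)$ solutions with $g_i\in S_i$. Two applications of the Cauchy--Schwarz inequality bound the number of solutions by $|S_1|^{1/2}|S_2|^{3/4}\En(S_3)^{1/4}$. As $|S_i|\leq L^{h+2}$, we get $\En(S_3)\geq L^{3h-O(1)}$, and in particular $|S_3|\geq L^{h-O(1)}$. Theorem \ref{bsg} now gives a $\Q$-subspace $V$ with $\dim V\leq L^{O(1)}$ and $\mu_3(V)\geq L^{-O(1)}$.

Let $m:=[\Q(\zeta):\Q]\geq\sqrt{N/2}$. For $g\neq0$, the numbers $g,\zeta g,\ldots,\zeta^{m-1}g$ are linearly independent over $\Q$, so at most $\dim V$ of them lie in $V$. Integrating against $\mu_3$ gives $m\mu_3(V)\leq\dim V$. Thus $m\leq L^{O(1)}$.
\end{proof}

\subsection*{Incidence preliminaries}
We need the Szemer\'edi--Trotter Theorem for pseudo-segments.

\begin{thm}\label{st}
Take at most $m$ points of $\R^2$ and at most $m$ graphs of continuous functions defined on intervals. If any two of the graphs share at most one point, then there are $O(m^{4/3})$ incidences.
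\end{thm}
\begin{proof}
See \cite{Sze}.
\end{proof}

\section{Special polynomials}
In this section $F$ is admissible of degree $d$, $X:=X_F$ and $d_i:=\deg_{x_i}F$. Any $k-1$ of the variables are local coordinates on $X$. When $k=3$, we call the variables $x,y,z$ and define
\begin{equation}\label{E4}
\rho:=\frac{F_z}{F_y},\qquad\tau:=\frac{\partial\log\rho}{\partial z},\qquad\kappa:=\frac{\partial\tau}{\partial y},
\end{equation}
where the last two derivatives are taken on $X$ in the coordinates $(y,z)$. The function $\kappa$ represents the Blaschke curvature. It is the quotient of a polynomial of degree $O(d)$, which we call its numerator, by a power of $F_xF_yF_z$.

\begin{lem}\label{test}
\begin{enumerate}
\item[i)] If $k=3$, then $F$ is special if and only if $\kappa=0$ on $X$. In that case $\tau=\varphi_3''/\varphi_3'$.
\item[ii)] If $k\geq4$, then $F$ is special if and only if $(F_m\partial_{x_l}-F_l\partial_{x_m})(F_i/F_j)=0$ on $X$ for all distinct $i,j,l,m$.
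\item[iii)] If $F$ is special, then an equation (\ref{E1}) exists near every point of $X$, and $(\varphi_1',\ldots,\varphi_k')$ is unique there up to a constant factor. Each $\varphi_i'$ is algebraic, and its degree does not depend on the point.
\end{enumerate}
\end{lem}
\begin{proof}
Up to an additive constant, (\ref{E1}) describes $X$ near $\pb$ exactly when
\begin{equation}\label{E5}
F_i/F_j=\varphi_i'(x_i)/\varphi_j'(x_j)\quad\text{on $X$ near $\pb$, for all }i,j.
\end{equation}
If $F$ is special, the identities in i) and ii) follow from (\ref{E5}) near $\pb$, and they extend to $X$ by irreducibility.

For the converses, take any $\pb\in X$. If $k=3$ and $\kappa=0$, then $\rho$ has the form $\varphi_3'(z)/\varphi_2'(y)$ near $\pb$. So $d(\varphi_2+\varphi_3)$ is a nonvanishing multiple of $dx$, and $\varphi_2+\varphi_3$ is a function $-\varphi_1$ of $x$. If $k\geq4$, the vector fields in ii) span the tangent spaces of the fibres of $(x_i,x_j)$. Hence $F_i/F_j=h_{ij}(x_i,x_j)$ near $\pb$. Any three variables are independent on $X$, so $h_{ij}h_{jl}=h_{il}$ identically. Thus $\theta_i:=\partial_{x_i}\log h_{ij}$ is a function of $x_i$ alone and does not depend on $j$. Now (\ref{E5}) holds with $\varphi_i':=F_i(\pb)\exp\int_{p_i}^{x_i}\theta_i$.

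This also proves the existence in iii). If $(\phi_i')$ is another solution of (\ref{E5}), then $(\phi_i'/\varphi_i')(x_i)=(\phi_j'/\varphi_j')(x_j)$ on $X$, so these quotients are all the same constant. For distinct $i,j,l$, restrict (\ref{E5}) to the curve through $\pb$ on which only $x_i$ and $x_l$ vary. This shows that $\varphi_i'$ is algebraic. By existence and uniqueness, $(\varphi_i')$ can be continued along every path in the connected set $X$, which gives the last claim.
\end{proof}

For the rest of the section, $F$ is special. Fix one equation (\ref{E1}). Let $\Xt\to X$ be the connected covering formed by the continuations of $(\varphi_1',\ldots,\varphi_k')$. Since the $\varphi_i'$ are algebraic, the covering has finite degree $r$, and $\Xt$ is a smooth irreducible variety. Let $Y_i$ be the compact Riemann surface of $\varphi_i'$. It carries the function $x_i$, of degree $e_i$, and the meromorphic form $\omega_i:=\varphi_i'\,dx_i$. There are natural morphisms $\pi_i:\Xt\to Y_i$. Comparing degrees over $\C^{k-1}$, we see that for each $j$ the map
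\begin{equation}\label{E6}
\Xt\longrightarrow\prod_{i\neq j}Y_i\qquad\text{has degree}\qquad\frac{rd_j}{\prod_{i\neq j}e_i}.
\end{equation}
This map is a local biholomorphism, so no fibre has more points than the degree.

\begin{lem}\label{group}
There are a discrete subgroup $\Lambda\subseteq\C$ and rational maps $\psi_i$ from $Y_i$ to the algebraic group $G:=\C/\Lambda$ such that $d\psi_i=\omega_i$, and $\sum_i\psi_i\circ\pi_i=0$ on $\Xt$. If $\Lambda\neq0$, then each $\omega_i$ has a nonzero period.
\end{lem}
\begin{proof}
Normalize the $\varphi_i$ to vanish at the base point, and let $\chi_i$ be their inverses. Then $F(\chi_1(u_1),\ldots,\chi_k(u_k))=0$ whenever $\sum u_i=0$. Setting all but two of the $u_i$ equal to $0$ shows that $\chi_i(u)$ and $\chi_j(-u)$ are algebraically dependent for $i\neq j$. Since $k\geq3$, all the functions $\chi_i(\pm u)$ are algebraic over one another. In the same way, $\chi_3(-u-v)$ is algebraic over $\C(\chi_1(u),\chi_2(v))$. So Theorem \ref{wei} applies to $\chi_1$, and every $E\circ\varphi_i$ is an algebraic function.

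Let $\Lambda_0$ be the group of periods of $E$. If $\varpi$ is a period of $\omega_i$, then $E(\varphi_i+\varpi)$ is one of the finitely many branches of $E\circ\varphi_i$. Hence the periods of $\omega_i$ have finite image in $\C/\Lambda_0$, and the group $\Lambda$ generated by $\Lambda_0$ and the periods of all the $\omega_i$ is discrete. The map $\psi_i:=\varphi_i\bmod\Lambda$ is algebraic and single-valued on $Y_i$, so it is rational. The relation on $\Xt$ follows by continuation. Finally, if $\omega_i$ has no nonzero period, then $\varphi_i$ is algebraic, and hence so is $E$. Then $\Lambda_0=0$, and $\Lambda$ is finite, so $\Lambda=0$.
\end{proof}

Let $m_i$ be the degree of $\psi_i$.

\begin{lem}\label{prog}
For all positive integers $\ell_1,\ldots,\ell_{k-1}$, there is a product $\Ac=A_1\times\cdots\times A_k$ with the following properties.
\begin{enumerate}
\item[i)] $m_i\ell_i/e_i\leq|A_i|\leq m_i\ell_i$ for $i<k$, and $|A_k|\leq m_k\sum_{i<k}\ell_i$.
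\item[ii)] $|X\cap\Ac|\geq d_k\prod_{i<k}(m_i\ell_i/e_i)$.
\item[iii)] $X\cap\Ac$ projects onto $A_1\times\cdots\times A_{k-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{E6}), the map $(\psi_i\circ\pi_i)_{i<k}:\Xt\to G^{k-1}$ has degree $D:=rd_k\prod_{i<k}(m_i/e_i)$. Take $g\in G$ of infinite order and a generic $(h_i)\in G^{k-1}$. Each point $(h_i+j_ig)_{i<k}$ with $0\leq j_i<\ell_i$ then has exactly $D$ preimages. Let $S\subseteq\Xt$ consist of all these preimages, and put $A_i:=x_i(S)$. Since $|S|=D\prod\ell_i$, we get ii). On $S$, the map $\psi_i\circ\pi_i$ takes $\ell_i$ values if $i<k$, and at most $\sum\ell_i$ values if $i=k$. This gives the upper bounds in i). By (\ref{E6}), the image of $S$ in $\prod_{i<k}Y_i$ has at least $\prod_{i<k}m_i\ell_i$ points. So this image is all of $\prod_{i<k}\pi_i(S)$, and $|\pi_i(S)|=m_i\ell_i$ for $i<k$. The remaining claims follow.
\end{proof}

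When $k=3$, put $\theta:=\varphi_3''/\varphi_3'$, and write
\begin{equation}\label{E7}
e_3=e'N,\qquad e':=[\C(z,\theta):\C(z)],\qquad N:=[\C(z,\varphi_3'):\C(z,\theta)].
\end{equation}

\begin{lem}\label{root}
There is an absolute $c_1>0$ such that, if $k=3$, every grid $\Ac$ of side $n$ satisfies $|X\cap\Ac|=O(d^2n+dn^2N^{-c_1})$.
\end{lem}
\begin{proof}
Since $|X\cap\Ac|\leq dn^2$, we may assume that $N>6$. The conjugates of $\varphi_3'$ over $\C(z,\theta)$ all solve $u'=\theta u$, so they are constant multiples of $\varphi_3'$. The extension is therefore cyclic. A generator of its Galois group gives an automorphism $\sigma$ of $Y_3$ with $z\circ\sigma=z$ and $\sigma^*\omega_3=\zeta\omega_3$, where $\zeta$ is a primitive $N$-th root of unity. The periods of $\omega_3$ form a discrete group stable under $\zeta$. As $N>6$, this group is trivial, so $\Lambda=0$ and the $\psi_i$ are meromorphic functions. After adding a constant to $\psi_3$ and subtracting it from $\psi_1$, we have $\psi_3\circ\sigma=\zeta\psi_3$.

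Fix $a\in A_1$. The curve $X\cap\{x=a\}$ has degree at most $d$, so the form $(F_z/F_x)\,dz$ has $O(d^2)$ poles, with multiplicity, on its smooth projective model. On each component of the preimage of this curve in $\Xt$, (\ref{E5}) shows that $d(\psi_3\circ\pi_3)$ is a nonzero constant multiple of that form. A nonconstant meromorphic function on a compact Riemann surface has no more zeros than its differential has poles. Thus $\psi_3\circ\pi_3$ vanishes at $O(rd^2n)$ points over $X\cap\Ac$. Let $S$ be the set of the other points of $\Xt$ over $X\cap\Ac$. Unless $|X\cap\Ac|=O(d^2n)$, we have $|S|\geq r|X\cap\Ac|/2>0$.

Let $\nu$ be the image of the uniform probability on $S$ under $(\psi_i\circ\pi_i)_{i\leq3}$. Put
\begin{equation*}
\mu_i(g):=\frac{|\{q\in Y_i:\;x_i(q)\in A_i,\ \psi_i(q)=g\}|}{e_in},
\end{equation*}
except that $\mu_3(0):=0$. These measures have mass at most $1$, and $\mu_3$ is invariant under $\zeta$. By (\ref{E6}), at most $rdn^2\mu_i(g_i)\mu_j(g_j)$ points of $S$ are mapped to $\gb$. So Lemma \ref{add} applies with $K=2dn^2/|X\cap\Ac|$, and its conclusion is the required bound.
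\end{proof}

\section{Cutting real surfaces}
In this section $F\in\R[x,y,z]$ is admissible of degree $d$, and
\begin{equation*}
X^+:=\{\pb\in X_F\cap\R^3:\;\kappa(\pb)\neq0\}.
\end{equation*}
A \emph{slice} of $T\subseteq X^+$ is a nonempty intersection of $T$ with a plane on which one coordinate is constant. Each of the other two coordinates is a local coordinate on the corresponding slice of $X^+$. A connected slice of $T$ is therefore a point or an arc along which both of them are strictly monotone. We call $T$ a \emph{cell} if $T$ and all its slices are connected. A point of a cell is determined by any two of its coordinates.

\begin{lem}\label{cell}
Let $T$ be a cell, and let $A_1,A_2,A_3\subseteq\R$ be finite with $|A_1|,|A_2|\leq m$. Then
\begin{equation*}
|T\cap(A_1\times A_2\times A_3)|=O\left(m^{8/7}|A_3|^{4/7}+|A_3|\right).
\end{equation*}
\end{lem}
\begin{proof}
The functions $F_x,F_y,F_z,\kappa$ have constant signs on $T$. After reflecting coordinates, we may assume that the first three are positive. Along each slice, the two varying coordinates then move in opposite directions. For $a<a'$, set
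\begin{equation*}
\gamma_{a,a'}:=\{(y,y'):\;(a,y,z),(a',y',z)\in T\text{ for some }z\}.
\end{equation*}
The possible $z$ form an intersection of two intervals. So $\gamma_{a,a'}$ is the graph of a smooth function of $y$ on an interval. It lies in the region $y>y'$, and its slope is $\rho(a',y',z)/\rho(a,y,z)$.

We claim that two such graphs, with $(a_1,a_1')\neq(a_2,a_2')$ and $a_1\leq a_2$, share at most one point. Let $(y,y')$ be a common point, with parameters $z_1,z_2$ and slopes $s_1,s_2$. If $a_1=a_2$, then $z_1=z_2$ and $a_1'=a_2'$, which is excluded. Hence $a_1<a_2$ and $z_2<z_1$. Because slices are connected, for each $z\in[z_2,z_1]$ there are points $\pb(z),\pb'(z)\in T$ whose last two coordinates are $(y,z)$ and $(y',z)$. By (\ref{E4}),
\begin{equation*}
\log s_2-\log s_1=\int_{z_2}^{z_1}\big(\tau(\pb(z))-\tau(\pb'(z))\big)\,dz.
\end{equation*}
The points $\pb(z)$ and $\pb'(z)$ lie in one slice and $y>y'$, so the integrand has the sign of $\kappa$. Thus $s_2-s_1$ has the same nonzero sign at every common point of the two graphs. This proves the claim.

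The rest is the proximity argument of \cite{SZ}. Let $M$ be the number to be bounded, and assume that $M\geq4|A_3|>0$. There are at least $M-|A_3|\geq3M/4$ pairs $(a,b,c),(a',b',c)$ of grid points which are consecutive on a slice $T\cap\{z=c\}$, with $a<a'$. The \emph{gaps} of a pair are the difference of the ranks of $a,a'$ in $A_1$ and that of the ranks of $b,b'$ in $A_2$, both taken positive. By monotonicity, the gaps of each kind add up to at most $m|A_3|$. Hence at least $M/4$ pairs have both gaps at most $L:=4m|A_3|/M$. These pairs give distinct incidences $(b,b')\in\gamma_{a,a'}$ between at most $mL$ points and at most $mL$ graphs. Theorem \ref{st} yields $M=O((m^2|A_3|/M)^{4/3})$, as required.
\end{proof}

The next lemma is a vertical decomposition in the manner of \cite{CEGSW}. Let $R\subseteq X^+$ be a compact surface with real analytic boundary. A point of $\partial R$ is \emph{critical} if one of $dx,dy,dz$ vanishes on the tangent line of $\partial R$ there.

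\begin{lem}\label{dec}
The number $\sigma$ of critical points is finite, and $R$ is a union of at most $4\sigma$ cells.
\end{lem}
\begin{proof}
A slice of $X^+$ contains no circle, so no coordinate is constant on a component of $\partial R$. By analyticity, $\sigma$ is finite. Each component of $\partial R$ contains a critical point, for instance one where $x$ is maximal.

Call the connected components of the sets $R\cap\{x=a\}$ \emph{leaves}. Each leaf is a point or a compact arc, and is a cell. Remove the at most $\sigma$ leaves which contain critical points. They meet $\partial R$ only at their endpoints and at critical points, so they cut $\partial R$ into at most $3\sigma$ arcs. Every leaf meets $\partial R$. Hence the rest of $R$ has at most $3\sigma$ components, and it suffices to show that each such component $T$ is a cell.

A leaf in $T$ meets $\partial R$ transversally, exactly at its two endpoints. The nearby leaves therefore form a product neighbourhood of it, parametrized by $x$. It follows that the space of leaves of $T$ is a connected Hausdorff $1$-manifold on which $x$ is a local homeomorphism. So $x$ identifies this space with an open interval $I$, and the slices $T\cap\{x=a\}$ are single leaves. The endpoints of the leaves trace two arcs without critical points. Consequently the range of $y$ on the leaf over $x$ is $[y_-(x),y_+(x)]$, where $y_-$ and $y_+$ are monotone on $I$. The condition $y_-(x)\leq b\leq y_+(x)$ defines an interval, and $T\cap\{y=b\}$ is a continuous graph over it. The same argument applies to $z$.
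\end{proof}

\begin{lem}\label{cover}
Let $H$ be a real polynomial of degree $O(d)$ such that every real zero of $F$ with $H\neq0$ lies in $X^+$. Let $S$ be a finite set of such zeros.
\begin{enumerate}
\item[i)] $S$ can be covered by $O(d^3)$ cells on which $H\neq0$.
\item[ii)] If $F=qz-p$ with $p,q,H\in\R[x,y]$, and $q$ divides $H$, then $O(d^2)$ such cells suffice.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Phi:=H^2(b-x^2-y^2-z^2)$, with $b$ so large that $\Phi>0$ on $S$. Choose a regular value $\varepsilon$ of $\Phi|_{X^+}$ with $0<\varepsilon<\min_S\Phi$. Lemma \ref{dec} applies to $R:=\{F=0,\ \Phi\geq\varepsilon\}\subseteq\R^3$. The critical points are the real solutions of $F=0$ and $\Phi=\varepsilon$ at which the product of the entries of $\nabla F\times\nabla\Phi$ vanishes. Theorem \ref{mil} gives i).

For ii), use $\Phi:=H^2(b-x^2-y^2)$ instead. Now $R$ is the graph of $f:=p/q$ over the compact plane set $\{\Phi\geq\varepsilon\}$. The critical points correspond to the solutions in $\R^2$ of $\Phi=\varepsilon$ and $q^2\Phi_x\Phi_y(\Phi_xf_y-\Phi_yf_x)=0$. By Theorem \ref{mil}, there are $O(d^2)$ of them.
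\end{proof}

\section{Proof of Theorem \ref{key}}
We keep the notation of Theorem \ref{key}, and put $w:=\deg W$ and $J:=J_{x_2}$. Both $(x_1,y_1,y_2)$ and $(x_1,x_2,y_1)$ are local coordinates everywhere on $W$. The irreducible components of the fibres of $(y_1,y_2):W\to\C^2$ will be called \emph{horizontal curves}, and those of the fibres of $(x_1,x_2)$ \emph{vertical curves}. They are smooth, and each point of $W$ lies on exactly one curve of each kind. By Theorem \ref{bez}, every fibre has degree at most $w$.

Let $\xi,\partial_1,\partial_2$ be the commuting coordinate vector fields of the system $(x_1,y_1,y_2)$. Then $\xi$ is tangent to the horizontal curves. Cramer's rule gives two further facts. First, $\partial_1+s\partial_2$ is tangent to the vertical curves. Second, $J\xi$, $J\partial_1$ and $J\partial_2$ are restrictions of polynomial vector fields whose coefficients have degree at most $2d$. The \emph{vertical degree} of a polynomial is its degree in $(y_1,y_2,z)$. Each of these three fields raises the degree and the vertical degree by at most $2d$.

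For a horizontal curve $\beta$, let $\ord_\beta Q$ be the order of vanishing of $Q|_W$ at a generic point of $\beta$. Equivalently, it is the least $i+j$ such that $\partial_1^i\partial_2^jQ$ is not identically zero on $\beta$.

\begin{lem}\label{mult}
Let $\Hc$ be a set of horizontal curves which meet a given grid of side $n$. If a polynomial $Q$ is not identically zero on $W$, then
\begin{equation*}
\sum_{\beta\in\Hc}\ord_\beta Q\cdot\deg\beta\leq nw\deg Q.
\end{equation*}
\end{lem}
\begin{proof}
Let $\sum m_SS$ be the divisor of $Q$ on $W$. By Theorem \ref{bez}, $\sum m_S\deg S\leq w\deg Q$. Since $W$ is smooth, $\ord_\beta Q=\sum_Sm_S\operatorname{mult}_\beta S$. Fix $S$. One of $y_1,y_2$ is nonconstant on it, say $y_1$. Each $\beta\in\Hc$ contained in $S$ occurs in the divisor on $S$ of one of at most $n$ polynomials $y_1-b$, with coefficient at least $\operatorname{mult}_\beta S$. Theorem \ref{bez} gives $\sum_\beta\operatorname{mult}_\beta S\cdot\deg\beta\leq n\deg S$. Multiply by $m_S$ and sum over $S$.
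\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By hypothesis, $\xi s$ is not identically zero. The function $JJ_{y_2}^2\,\xi s$ is a polynomial of degree $O(d)$. By Lemma \ref{grid}, it vanishes at $O(wdn^2)$ points of $W\cap\Ac$, which is within the claimed bound. Let $I$ be the set of the other points, and write $|I|=4\lambda wn^2$. We assume that
\begin{equation}\label{E8}
\lambda>25d^{1/3}n^{2/3}
\end{equation}
and derive a contradiction. Note that (\ref{E8}) implies $\lambda>25d$.

\emph{Step 1: pruning.} Let $v$ be the largest degree of a fibre of $(x_1,x_2)$, and put $\mu:=\lambda w/v\geq\lambda$. Whenever a horizontal curve $\beta$ contains fewer than $\lambda\deg\beta$ of the remaining points of $I$, delete them. Do the same whenever a vertical curve $\gamma$ contains fewer than $\mu\deg\gamma$. In total we delete at most $\lambda wn^2+\mu vn^2=2\lambda wn^2$ points. Let $I'$ be what is left, and let $\Hc$ be the set of horizontal curves which meet $I'$. Then $|I'|\geq2\lambda wn^2$, and
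\begin{equation}\label{E9}
|I'\cap\beta|\geq\lambda\deg\beta,\qquad|I'\cap\gamma|\geq\mu\deg\gamma
\end{equation}
for all $\beta\in\Hc$ and all vertical $\gamma$ which meet $I'$. With Lemma \ref{grid}, we obtain
\begin{equation}\label{E10}
\lambda\leq\mu\leq n,\qquad2\lambda wn\leq\sum_{\beta\in\Hc}\deg\beta\leq wn^2.
\end{equation}

\emph{Step 2: interpolation.} Put $t:=\lfloor\mu/4\rfloor$ and $T:=\lceil61n^2/\lambda\rceil$. Then $t\geq\mu/5\geq4d$ and $61n\leq T\leq62n^2/\lambda$. Let $Y$ be a fibre of $(x_1,x_2)$ of degree $v$, say over $\mathbf a\in\C^2$. Lemma \ref{hilb} gives at least $tv/2$ polynomials $g_i(y_1,y_2,z)$ of degree at most $t$ which are linearly independent on $Y$.

On $W$, the $g_i$ are linearly independent over $\C[x_1,x_2]$. Indeed, suppose that $\sum c_i(x_1,x_2)g_i=0$ on $W$, with the $c_i$ not all zero. Restrict the $c_i$ to a line $\mathbf a+\varepsilon\mathbf u$ on which they do not all vanish, and divide by the largest common power of $\varepsilon$. Every point of $Y$ is a limit of points of $W$ over $\mathbf a+\varepsilon\mathbf u$ with $\varepsilon\neq0$. Letting $\varepsilon\to0$ gives a nontrivial relation on $Y$, which is impossible.

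Hence the combinations $\sum c_ig_i$ with $\deg c_i\leq T$ form a space of functions on $W$ of dimension at least
\begin{equation*}
\frac{T^2}{2}\cdot\frac{tv}{2}\geq\frac{T^2\lambda w}{20}>3Twn^2.
\end{equation*}
They have degree at most $2T$, so vanishing on $\beta$ imposes at most $2T\deg\beta+1\leq3T\deg\beta$ linear conditions. By (\ref{E10}), there is a polynomial $Q_0$ which vanishes on every $\beta\in\Hc$ but not on $W$. It has degree at most $2T$ and vertical degree at most $\mu/4$.

\emph{Step 3: reducing the multiplicity.} Choose $\beta_0\in\Hc$ for which $M:=\ord_{\beta_0}Q_0$ is least. Lemma \ref{mult} and (\ref{E10}) give $1\leq M\leq T/\lambda$. By (\ref{E8}),
\begin{equation*}
2dM\leq124dn^2/\lambda^2\leq\lambda/8.
\end{equation*}
Each of $J\partial_1,J\partial_2$ lowers the order along a horizontal curve by at most one. If the order is positive, one of them lowers it by exactly one. Applying a suitable sequence of $M-1$ of them to $Q_0$, we get a polynomial $Q$ which vanishes on every $\beta\in\Hc$ and has $\ord_{\beta_0}Q=1$. Its degree is at most $3T$, and its vertical degree is at most $\mu/4+\lambda/8$.

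\emph{Step 4: contact of high order.} Put $h:=\lfloor\lambda/(8d)\rfloor\geq\lambda/(16d)$, and let $0\leq j\leq h$. The polynomial $(J\xi)^jQ$ vanishes on every $\beta\in\Hc$, and hence on $I'$. Its vertical degree is at most $\mu/4+\lambda/8+\lambda/4<\mu$. By (\ref{E9}) and Theorem \ref{bez}, it vanishes on every vertical curve which meets $I'$. So does $\xi^jQ$, because it is a combination of the $(J\xi)^iQ$, $i\leq j$, with coefficients regular on $W$. Differentiating along the vertical curve through $\pb\in I'$, and using that $\xi$ commutes with $\partial_1$ and $\partial_2$, we find
\begin{equation*}
(\xi^j\partial_1Q)(\pb)+s(\pb)\,(\xi^j\partial_2Q)(\pb)=0\qquad(0\leq j\leq h).
\end{equation*}
Put $U_i:=J\partial_iQ$. It follows that, for every $\pb\in I'\cap\beta_0$,
\begin{equation}\label{E11}
\big(U_1+s(\pb)U_2\big)\big|_{\beta_0}\quad\text{vanishes at $\pb$ to order at least }h+1.
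\end{equation}

\emph{Step 5: the Wronskian.} By (\ref{E8}),
\begin{equation}\label{E12}
\frac{h\lambda}{2}\geq\frac{\lambda^2}{32d}>\frac{434n^2}{\lambda}\geq7T.
\end{equation}
The polynomial $U_1\,J\xi U_2-U_2\,J\xi U_1$ has degree at most $6T+6d\leq7T$. It does not change when $U_1$ is replaced by $U_1+s(\pb)U_2$. By (\ref{E11}), its restriction to $\beta_0$ therefore vanishes to order at least $h$ at each point of $I'\cap\beta_0$. Now (\ref{E9}), (\ref{E12}) and Theorem \ref{bez} show that it is identically zero on $\beta_0$.

Since $\ord_{\beta_0}Q=1$, some $U\in\{U_1,U_2\}$ is not identically zero on $\beta_0$. As the Wronskian vanishes, we have $U_i=c_iU$ on $\beta_0$, with constants $(c_1,c_2)\neq(0,0)$. The function $s$ is nonconstant on $\beta_0$, because $\xi s\neq0$ on $I'$. So $c_1+c_2s$ has at most $2d\deg\beta_0\leq\frac\lambda2\deg\beta_0$ zeros on $\beta_0$. At least $\frac\lambda2\deg\beta_0$ points of $I'\cap\beta_0$ are not among them, and at each of these (\ref{E11}) forces $U|_{\beta_0}$ to vanish to order at least $h$. Since $\deg U\leq7T$, this contradicts (\ref{E12}) and Theorem \ref{bez}.
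\end{proof}

\section{Proofs of the main results}
We begin with a computation used in all three proofs. Let $F\in\C[x,y,z]$ be admissible of degree $d$, and let $\Ac$ be a grid of side $n\geq d$. Put $S:=X_F\cap\Ac$. By Lemma \ref{grid},
\begin{equation}\label{E13}
|Z(F)\cap\Ac|=|S|+O(d^2n).
\end{equation}
Let $V\subseteq\C^5$ be the set of pairs $\pb_1=(x_1,y_1,z)$, $\pb_2=(x_2,y_2,z)$ of points of $X_F$. With $P_i:=F(\pb_i)$, we have
\begin{equation*}
J_{x_2}=-F_z(\pb_1)F_x(\pb_2),\quad J_{y_2}=-F_z(\pb_1)F_y(\pb_2),\quad J_{y_1}=F_y(\pb_1)F_z(\pb_2).
\end{equation*}
So $V$ is Zariski open in the threefold (\ref{E2}), and $\deg V\leq d^2$. In the local coordinates $(y_1,y_2,z)$ on $V$,
\begin{equation}\label{E14}
s=\frac{\rho(\pb_2)}{\rho(\pb_1)},\qquad\frac{\partial\log s}{\partial z}=\tau(\pb_2)-\tau(\pb_1).
\end{equation}
Call a component of $V$ \emph{flat} if $\tau(\pb_1)=\tau(\pb_2)$ identically on it. Differentiating this identity with respect to $y_1$ gives $\kappa=0$ on an open subset of $X_F$. By Lemma \ref{test}, flat components can occur only when $F$ is special. By (\ref{E14}), Theorem \ref{key} applies to all the other components. By the Cauchy--Schwarz inequality, $V$ contains at least $|S|^2/n$ pairs of points of $S$. If $M$ of these pairs lie on flat components, then
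\begin{equation}\label{E15}
|S|^2/n\leq M+O\left(d^{7/3}n^{8/3}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
i) Here $M=0$, so the claim follows from (\ref{E13}) and (\ref{E15}).

ii) If $F$ is not a constant multiple of a real polynomial, then it does not divide the polynomial $\overline F$ with conjugate coefficients. Its real zeros are also zeros of $\overline F$, and Lemma \ref{grid} gives the bound $d^2n$. So assume that $F$ is real. For each coordinate, choose at most $d$ planes perpendicular to its axis which split $A_i$ into parts with at most $2n/d$ elements. Let $H$ be the product of their equations, of $F_xF_yF_z$ and of the numerator of $\kappa$. By Lemma \ref{test}, $H$ is not identically zero on $Z(F)$, so it vanishes at $O(d^2n)$ points of $Z(F)\cap\Ac$. By Lemma \ref{cover} i), the other points are covered by $O(d^3)$ cells which avoid the chosen planes. Cells are connected, so by Lemma \ref{cell} each of them contains $O((n/d)^{12/7})$ points of $\Ac$. The total is $O(d^{9/7}n^{12/7})$.

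iii) By Lemma \ref{test}, there are distinct $i,j,l,m$ such that the polynomial
\begin{equation*}
H:=F_j^2\,(F_m\partial_{x_l}-F_l\partial_{x_m})(F_i/F_j)
\end{equation*}
is not identically zero on $Z(F)$. Discard the $O(d^2n^{k-2})$ points of $Z(F)\cap\Ac$ where $F_jF_mH=0$. Fix the other $k-4$ coordinates, and rename $x_l,x_m,x_i,x_j$ as $x_1,x_2,y_1,y_2$. Let $P_1$ be the resulting specialization of $F$, and let $P_2:=z$, where $z$ is a new variable. Every remaining point with the fixed coordinates gives a point of (\ref{E2}). Its component satisfies the hypothesis of Theorem \ref{key}, because $H\neq0$ at that point. The components have total degree at most $d$, so there are $O(d^{4/3}n^{8/3})$ such points. Summing over the at most $n^{k-4}$ choices completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
i) Number the variables so that $e_3=e(F)$. Assume first that $k=3$, and use the notation (\ref{E7}). Near each $\pb\in X_F$, the function $\tau$ is a branch $\theta_\pb$ of the algebraic function $\theta(z)$. Let $Y'$ be the Riemann surface of $\theta$. The map $\pb\mapsto(y,\theta_\pb)$ from $X_F$ to $\C\times Y'$ is a local biholomorphism of degree $(\deg_xF)/e'$, so its fibres have at most $d/e'$ points. If $(\pb_1,\pb_2)$ lies on a flat component, then $\theta_{\pb_1}=\theta_{\pb_2}$. Therefore $M\leq|S|nd/e'$, and (\ref{E15}) gives
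\begin{equation*}
|S|=O\left(d^{7/6}n^{11/6}+dn^2/e'\right).
\end{equation*}
One of $e'$ and $N$ is at least $e(F)^{1/2}$. Together with Lemma \ref{root} and (\ref{E13}), this proves the claim with $c:=\min\{1,c_1\}/2$.

Now let $k\geq4$, and call the first three variables $x,y,z$. All but $O(d^2n^{k-2})$ points of $Z(F)\cap\Ac$ lie in $X':=\{F=0,\ F_xF_yF_z\neq0\}$. Define $\tau$ on $X'$ by (\ref{E4}), keeping $x_4,\ldots,x_k$ constant. Let $B$ be an irreducible polynomial with $B(z,\theta)=0$, where $\theta=\varphi_3''/\varphi_3'$. By (\ref{E5}) and the irreducibility of $X'$, we have $B(z,\tau)=0$ on all of $X'$.

Fix values of $x_4,\ldots,x_k$. Let $F^*$ be an irreducible factor of the specialization of $F$ which vanishes at a point of $X'$ with these coordinates. Near that point, $F^*$ and the specialization differ by a nonvanishing factor. So $F^*$ is admissible, and its function $\tau$ satisfies $B(z,\tau)=0$. This function is thus locally a branch of $\theta(z)$, and $F^*$ is special by Lemma \ref{test}. Since $\varphi_3'=\exp\int\theta$ up to a constant factor, $F^*$ has the same $e_3$ as $F$. Apply the case $k=3$ to all such factors, whose degrees add up to at most $d$, and sum over the at most $n^{k-3}$ choices of the fixed values.

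ii) Number the variables so that $m_k$ is the least of the $m_i$. For $n\geq k\max_im_i$, apply Lemma \ref{prog} with $\ell_i:=\lfloor n/(km_i)\rfloor$. The resulting grid has side $n$, and $m_i\ell_i\geq n/(2k)$ for all $i<k$. So Lemma \ref{prog} ii) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $n/d$ exceeds a large absolute constant. Write $f=p/q$ in lowest terms. By hypothesis $f$ depends on both variables, so $F:=qz-p$ is admissible. The set $X_F$ is the graph of $f$ over $\{q\neq0,\ f_xf_y\neq0\}$, and $\rho=-1/f_y$.

Suppose that $F$ is special. Lemma \ref{prog} with $\ell_1=\ell_2=\ell$ gives sets $B_1,B_2$, with at least $\ell/e(F)$ elements each, such that $f$ is defined on $B_1\times B_2$ and $|f(B_1,B_2)|\leq2m_3\ell$. Passing to subsets of equal size and letting $\ell\to\infty$ contradicts Theorem \ref{hui}. Hence $F$ is not special, and $V$ has no flat component.

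We now embed $V$ with smaller degree. Take
\begin{equation*}
P_1:=p(x_1,y_1)q(x_2,y_2)-p(x_2,y_2)q(x_1,y_1),\qquad P_2:=z.
\end{equation*}
Replacing the last coordinate by $0$ identifies $V$ with a Zariski open subset of the corresponding threefold (\ref{E2}), which has degree at most $2d$. For these polynomials $s=f_y(x_1,y_1)/f_y(x_2,y_2)$, which is the same function as in (\ref{E14}). So Theorem \ref{key} applies to every component, and $V$ has $O(d^{4/3}n^{8/3})$ points with $x_1,x_2\in A_1$ and $y_1,y_2\in A_2$. On the other hand, $X_F$ has $n^2-O(dn)\geq n^2/2$ points over $A_1\times A_2$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\frac{n^4}{4|f(A_1,A_2)|}=O\left(d^{4/3}n^{8/3}\right),
\end{equation*}
which is the first claim.

In the real case, note that $\kappa$ is a nonzero rational function of $(x,y)$ of degree $O(d)$. Choose at most $2d$ axis-parallel lines which split $A_1$ and $A_2$ into parts with at most $2n/d$ elements. Let $H$ be the product of their equations, of $q$, and of the numerators of $f_x$, $f_y$ and $\kappa$ as functions of $(x,y)$. Then $H\neq0$ at $n^2-O(dn)\geq n^2/2$ points of $A_1\times A_2$. By Lemma \ref{cover} ii), some cell on which $H\neq0$ contains $\Omega((n/d)^2)$ points of $A_1\times A_2\times A_3$, where $A_3:=f(A_1,A_2)$. Lemma \ref{cell} gives
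\begin{equation*}
(n/d)^2=O\left((n/d)^{8/7}|A_3|^{4/7}+|A_3|\right),
\end{equation*}
and so $|A_3|=\Omega((n/d)^{3/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We pull back the example $(x-y)^2+x-z$ of \cite{MRWZ}. Write $d=2m+1$ and $b:=\lfloor n/d\rfloor$. Let $u$ and $v$ be $b+1$ times the Chebyshev polynomials of degrees $m$ and $d$. They take each of the values $1,\ldots,b$ at $m$ and $d$ distinct real points, respectively. Put
\begin{equation*}
F:=(u(x)-u(y))^2+u(x)-v(z).
\end{equation*}
Give $x,y,z$ the weights $d,d,2m$. Up to scaling, the leading form of $F$ is $z^d-(x^m-y^m)^2$. It is irreducible, because $d$ is odd and $x^m-y^m$ is squarefree. So $F$ is admissible. It is not special, since
\begin{equation*}
\frac{F_x}{F_y}=-\frac{u'(x)}{u'(y)}\left(1+\frac{1}{2(u(x)-u(y))}\right)
\end{equation*}
is not locally a function of $x$ times a function of $y$, as (\ref{E5}) would require.

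Let $A_1=A_2:=u^{-1}(\{1,\ldots,b\})$ and $A_3:=v^{-1}(\{1,\ldots,b\})$. There are $\Omega(b^{3/2})$ pairs of integers $(i,j)$ with $1\leq i\leq\lceil b/2\rceil$ and $0\leq j-i\leq\sqrt{\lfloor b/2\rfloor}$. For each of them, both $j$ and $(i-j)^2+i$ lie in $\{1,\ldots,b\}$. Each pair thus gives $m^2d$ zeros of $F$ in the grid, and the total is $\Omega(d^3(n/d)^{3/2})$.
\end{proof}

\end{document}
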